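\documentclass[draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\im}{im}
\allowdisplaybreaks

\begin{document}
\title{The Degrees of Freedom Region of the Bursty\\ MIMO Interference Channel with a Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degrees of freedom (DoF) region of the two-user bursty MIMO Gaussian interference channel with an in-band relay. The result holds for any numbers $M$, $N$, $L$ of transmitter, receiver and relay antennas, any traffic level, and almost all channel matrices. Kim, Wang and Suh introduced this channel, gave an outer bound, and left a gap between their necessary and their sufficient condition for interference-free DoF. We add three inequalities to their bound and achieve the resulting region with a linear scheme. In particular, we close the gap: when $M\ge 2N$ and $3L\le N$, the channel is interference-free at all traffic levels if and only if $2M\ge 3N+5L$. We also show that non-causal knowledge of the traffic states does not enlarge the region.
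\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} strictly causal relay adds no degrees of freedom (DoF) to a fully connected interference network whose transmitters are always on~\cite{CJ}. Kim, Wang and Suh~\cite{KWS} discovered that this changes when the traffic is bursty. The relay can then store what it hears and deliver it while a transmitter is silent. For some antenna configurations, both users of an interference channel (IC) even reach their single-user DoF at once.

Beyond those configurations and the case of single-antenna users, \cite{KWS} left the DoF region open. It also left one class of configurations undecided, and asked whether this class calls for a better scheme or for a better outer bound.

A small example suggests what is missing from the bound. Give each transmitter six antennas, each receiver three and the relay one, and let each transmitter be active half of the time. A single user gets $2$ DoF, and the bound of~\cite{KWS} allows both users to get $2$. To reach this value, user~1 needs the relay to forward all that it hears from transmitter~1. It must do so while transmitter~1 is silent and cannot cancel the relay's signal at receiver~2. Transmitter~1 has three directions that are zero-forced at receiver~2, but one of them reaches the relay and is thereby exposed. Hence only two dimensions per active slot stay hidden, and user~1 occupies $2-1=1$ DoF at receiver~2. That receiver has $5/2$ DoF in total, which leaves $3/2$ for user~2.

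Relaying thus has a price in interference. We ask: what is the exact tradeoff, for arbitrary antenna numbers and traffic levels?

We answer this question by characterizing the whole DoF region. The converse treats the uncertainty left about the messages as a supermodular function on subspaces of transmitted signals. The matching scheme divides the symbols into four classes according to how the relay handles them. The undecided class of~\cite{KWS} turns out to need both a better bound and a better scheme.

Several earlier works are close to ours. Wang and Diggavi~\cite{WD} studied the bursty IC without a relay. Kim, Mohajer and Suh~\cite{KMS} found the DoF region of the bursty multiple access channel with a relay. For $M\le N$, our region reduces to their two-user region. Instantaneous relays, which increase DoF even without burstiness, are treated in~\cite{LJ,LTC}.

We also borrow a number of ideas. The scheme combines private and common messages~\cite{HK}, decode-forward and compress-forward relaying~\cite{CE}, forwarding of sums~\cite{NG}, and the cooperative interference nulling of~\cite{KWS}. Its analysis uses Rado's theorem~\cite{Rado,Lovasz}. The converse quantizes signals as in~\cite{ADT}, and applies submodularity to linear projections of them as in~\cite{WSJ}.

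To our knowledge, the general region has not been found before. All comparisons with~\cite{KWS} refer to its arXiv version.

\section{Model}

\subsection{Channel}
We use the model of~\cite{KWS}. Each transmitter has $M$ antennas, each receiver has $N$, and the relay has $L$. The states $S_{kt}$ are independent Bern($p$) variables, with $0<p\le1$ and $q=1-p$. For $k=1,2$,
\begin{align*}
Y_{kt}&=\bH_{k1}S_{1t}X_{1t}+\bH_{k2}S_{2t}X_{2t}+\bH_{kR}X_{Rt}+Z_{kt},\\
Y_{Rt}&=\bH_{R1}S_{1t}X_{1t}+\bH_{R2}S_{2t}X_{2t}+Z_{Rt}.
\end{align*}
The noises are independent standard complex Gaussians, and each antenna has average power at most $P$. With $S_t=(S_{1t},S_{2t})$, the encoders are $X_{kt}=f_{kt}(W_k,S_{kt},S^{t-1})$ and $X_{Rt}=f_{Rt}(Y_R^{t-1},S^t)$. The receivers know the states. In the \emph{non-causal model}, every encoder may use all of $S^n$, while the relay still sees only $Y_R^{t-1}$. The DoF region $\mathcal D$ is the closure of the set of limits of $(R_1,R_2)/\log P$ over achievable rates.

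The channel matrices are constant, known to all nodes, and \emph{generic}: our statements hold outside a set of measure zero. A transmitter reaches only $2N+L$ antennas, so extra transmit antennas are useless. \emph{We replace $M$ by $\min(M,2N+L)$ throughout.} Define
\begin{align*}
m&=(M-N)^+, & c&=\min(m,L), & w&=m-c, & \kappa&=(2c-L)^+,\\
K&=\min(M,L), & K_2&=\min(2M,L), & \lambda&=\min(L,N), & \nu&=\min\{(M-L)^+,N\},\\
\ell&=\min\{(L-N)^+,N\}, & \ell'&=(\nu+\ell-N)^+, & g&=\ell-\ell', & \mu&=\min\{(M+L-N)^+,N\},
\end{align*}
and
\begin{align*}
D_0&=p\min(M+L,N)+q\lambda, \qquad D_1=p\min(M,N+L)=p(K+\nu),\\
A&=p^2\min(2M+L,N)+2pq\min(M+L,N)+q^2\lambda,\\
B&=p^2\min(2M,N+L)+2pq\min(M,N+L),\\
C&=p(K+N)+q\ell, \qquad E=p^2N+pq\,\ell'+pq\min(w+\ell',N),\\
G&=\Lambda+pN+pq(\nu+g)+q^2\ell, \qquad \Lambda=p^2K_2+2pqK.
\end{align*}

\subsection{Signal Subspaces}
In a given state, let $\cX=\cX_1\oplus\cX_2\oplus\cX_R$ be the space of inputs $x=(x_1,x_2,x_R)$. Here $\cX_R=\mathbb C^L$, and $\cX_k$ is $\mathbb C^M$ if $S_k=1$ and $0$ otherwise. Let $\sY_1,\sY_2,\sY_R$ be the noiseless output maps on $\cX$. With $\bar k=3-k$, put
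\begin{align*}
\cK_k&=(\cX_k+\cX_R)\cap\ker\sY_{\bar k}, & \cN&=(\cX_1+\cX_2)\cap\ker\sY_R, & \cN_k&=\cN\cap\cX_k,\\
\cU_k&=\cK_k\cap\cN, & \cP_k&=\sY_R(\cK_k\cap\cX_k), & \cA_k&=\{x_k\in\cN_k:\bH_{\bar kk}x_k\in\bH_{\bar kR}\ker\bH_{kR}\}.
\end{align*}
Thus $\cK_k$ holds the joint signals of transmitter $k$ and the relay that vanish at the other receiver, and $\cN$ holds the signals that the relay does not hear. Each of these is a family of subspaces indexed by the state. Unless a state is specified, $\dim$ denotes the dimension averaged over the state.

\begin{table}[!t]
\centering
\caption{Dimensions in each state. Starred rows are exact for $M>N$, and are upper bounds for $M\le N$.}
\label{tab}
\begin{tabular}{l|cccc|l}
 & $(1,1)$ & $(1,0)$ & $(0,1)$ & $(0,0)$ & average\\ \hline
$\cK_1\cap\cX_1$ & $m$ & $m$ & 0 & 0 & $pm$\\
$\cU_1$ and $\sY_1(\cU_1)$ & $w$ & $w$ & 0 & 0 & $pw$\\
$\cP_1$ & $c$ & $c$ & 0 & 0 & $pc$\\
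$\cP_1\cap\cP_2$ & $\kappa$ & 0 & 0 & 0 & $p^2\kappa$\\
$\sY_R(\cX_1)$ & $K$ & $K$ & 0 & 0 & $pK$\\
$\sY_R(\cX)$ & $K_2$ & $K$ & $K$ & 0 & $\Lambda$\\
$\sY_1(\cN_1)$ & $\nu$ & $\nu$ & 0 & 0 & $p\nu$\\
$\sY_1(\cN_2)$ & $\nu$ & 0 & $\nu$ & 0 & $p\nu$\\
$\sY_1(\cN)$ & $\min\{(2M-L)^+,N\}$ & $\nu$ & $\nu$ & 0 & $B-\Lambda$\\
$\sY_1(\cK_1)$ & $\mu$ & $\mu$ & $\ell$ & $\ell$ & $p\mu+q\ell$\\
$\sY_1(\cA_1)$ & $\min(w+\ell',N)$ & $\min(w+\ell',N)$ & 0 & 0 & \\
$\sY_1(\cA_2)$ & $\ell'$ & 0 & $\ell'$ & 0 & \\
$\sY_1(\cK_1+\cN_1)$\,* & $N$ & $N$ & $\ell$ & $\ell$ & $C-pK$\\
$\sY_1(\cK_1+\cN_2)$\,* & $N$ & $\mu$ & $\nu+g$ & $\ell$ & at least $C-pK$\\
$\sY_1(\cK_1+\cN)$\,* & $N$ & $N$ & $\nu+g$ & $\ell$ & $G-\Lambda$
\end{tabular}
\end{table}

Table~\ref{tab} lists the dimensions we need. In addition, $\dim\sY_1(\cX)=A$ and $\dim\sY_1(\cX_k+\cX_R)=D_0$. All of these follow from one rule: a generic matrix maps a subspace defined without it onto a generic subspace of the largest possible dimension. For instance, $\bH_{12}\cN_2$ and $\bH_{1R}\ker\bH_{2R}$ are generic subspaces of $\mathbb C^N$ of dimensions $\nu$ and $\ell$. Their sum has dimension $\nu+g$, and their intersection $\sY_1(\cA_2)$ has dimension $\ell'$. Hence $\dim\cA_k=w+\ell'$ in an active slot.

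For $M>N$ we also have
\begin{equation}\label{eq:id}
K+\nu=N+c,\qquad \mu\ge\lambda\ge N-\nu,\qquad \sY_R(\cK_k)=\sY_R(\cX_k).
\end{equation}
The last identity holds because, in an active slot, the $x_k$-components of $\cK_k$ fill $m+\lambda\ge K$ dimensions. The entries $N$ in the starred rows follow from $\mu+\nu\ge N$ and from the fact that $\cK_1+\cN_1$ has dimension at least $M$ in an active slot.

\section{Main Results}

We begin with the outer bound.
\begin{theorem}\label{thm:outer}
Even in the non-causal model, every $(d_1,d_2)\in\mathcal D$ satisfies
\begin{align}
d_1,\ d_2&\le\min(D_0,D_1),\label{eq:1}\\
d_1+d_2&\le A+\min(pm,\ p\mu+q\ell),\label{eq:2}\\
d_1+d_2&\le B+pw,\label{eq:3}\\
2d_1+d_2,\ d_1+2d_2&\le A+C+pw,\label{eq:4}\\
2(d_1+d_2)&\le A+G+pw+\min(pw+p^2\kappa,\ E).\label{eq:5}
\end{align}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:outer}.\end{IEEEproof}

Inequalities \eqref{eq:1} and \eqref{eq:2} form the outer bound of~\cite[Theorem~2]{KWS}, and \eqref{eq:1} is the single-user DoF. The other three complete the description.

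\begin{theorem}\label{thm:inner}
Every nonnegative pair satisfying \eqref{eq:1}--\eqref{eq:5} is achievable in the causal model. Hence these inequalities describe $\mathcal D$ in both models, for all $M$, $N$, $L$ and $p$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:inner}.\end{IEEEproof}

None of the three added inequalities can be dropped:
\begin{itemize}
\item For $(M,N,L)=(2,1,1)$ and $p=\frac14$, \eqref{eq:3} lowers the sum DoF from $1$ to $\frac78$.
\item For $(6,3,1)$ and $p=\frac12$, \eqref{eq:4} lowers it from $4$ to $\frac{11}3$.
\item For $(3,2,1)$ and $p=\frac12$, \eqref{eq:5} lowers it from $\frac94$ to $\frac{17}8$.
\end{itemize}
In each case the first value is the bound of~\cite{KWS} and the second is exact.

Call a configuration \emph{interference-free} if, for every $p\in(0,1)$, both users can attain $\min(D_0,D_1)$ simultaneously.

\begin{corollary}\label{cor}
A configuration is interference-free if and only if one of the following holds:
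\begin{align*}
\cC_1&:\ 2M\le N,\\
\cC_2&:\ M\ge2N+L\text{ and }L\ge2N,\\
\cC_3^*&:\ M\ge2N,\ 3L\le N\text{ and }2M\ge3N+5L.
\end{align*}
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:cor}.\end{IEEEproof}

In~\cite{KWS}, the third condition was placed between a necessary version $\cC_3$ ($M\ge2N$, $3L\le N$) and a sufficient version $\cC_3'$ ($M\ge2N+L$, $3L\le N$). Neither is exact. The configuration $(6,3,1)$ satisfies $\cC_3$ but not $\cC_3^*$, and $(10,5,1)$ satisfies $\cC_3^*$ but not $\cC_3'$.

Our scheme uses four classes of symbols. The first three are \emph{private}, meaning that they are nulled at the other receiver.
\begin{itemize}
\item \emph{Hidden} symbols are not heard by the relay.
\item \emph{Relayed} symbols are resolved by the relay, which then sends them jointly with their transmitter.
\item \emph{Paired} symbols collide at the relay, which forwards only their sum.
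\item \emph{Common} symbols are decoded by both receivers. The relay helps by forwarding the part of its observation that is free of private symbols.
\end{itemize}

\section{Proof of Theorem~\ref{thm:inner}}\label{sec:inner}

It suffices to treat pairs that satisfy \eqref{eq:1}--\eqref{eq:5} strictly. We take $p,d_1,d_2$ rational until Section~\ref{sec:finish}. Write $s=d_1+d_2$, $d=\max(d_1,d_2)$ and $d'=\min(d_1,d_2)$.

\subsection{Sizes of the Symbol Classes}
Set
\[
u=\min(pw,d'),\qquad h=(s-A-u)^+,\qquad \pi=u+h.
\]
Since $d\le D_0\le A$ and $d\le D_1\le B$, these definitions and \eqref{eq:3} give
\begin{equation}\label{eq:basic}
\pi\le d',\qquad s-\pi\le A,\qquad s-u\le B.
\end{equation}
If $h=0$, put $\alpha=\beta=\delta=0$. If $h>0$, then $u=pw$, and \eqref{eq:2} and \eqref{eq:4} give
\begin{equation}\label{eq:h}
h\le pc,\qquad \pi\le p\mu+q\ell,\qquad d+h<C.
\end{equation}
In particular $M>N$. In this case put
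\[
\Delta=pc-p^2\kappa,\qquad \delta=\min(h,\ \Delta+pqg,\ G+u-s),\qquad \alpha=h-\delta,\qquad \beta=(\delta-\Delta)^+.
\]
Here $\delta\ge0$ because $G\ge B$. Per slot, user $k$ will have $u$ hidden, $\delta$ relayed, $\alpha$ paired and $d_k-\pi$ common symbols. Of the relayed symbols, $\beta\le pqg$ need an extra step, and we call them \emph{split}.

\begin{lemma}\label{lem:par}
Let $h>0$ and $D_2=pK+p^2N+pq(\nu+\ell')$. Then
\[
\alpha+\beta\le p^2\kappa,\qquad u+(\alpha+\beta)/p\le d',\qquad u+\alpha\le E,\qquad d+\alpha<D_2.
\]
\end{lemma}
\begin{IEEEproof}
Let $\alpha_1=h+s-u-G=2s-A-G-2pw$. Then
\[
\alpha+\beta=\max(0,\ h-\Delta,\ \alpha_1),\qquad \alpha=\max(0,\ h-\Delta-pqg,\ \alpha_1),
\]
and we check each candidate. The candidate $0$ is clear, since $pw\le E$ and $D_1\le D_2$.

For the second candidate, $h\le pc$ gives $h-\Delta\le p^2\kappa$. Also $\Delta\ge pqc\ge qh$, so $h-\Delta\le ph$. With $\pi\le d'$, this proves the first two claims. The other two follow from \eqref{eq:h}:
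\begin{align*}
u+ph-pqg&=qu+p\pi-pqg\le p^2N+pq(w+\ell')\le E,\\
d+ph-pqg&=qd+p(d+h)-pqg<qD_1+pC-pqg=D_2.
\end{align*}

For the third candidate, \eqref{eq:5} says that $\alpha_1\le\min(p^2\kappa,E-u)$. We have $G-C=\Lambda-pK+pq(\nu-\ell')\ge pqK$ and $\alpha_1\le p^2K$. Therefore
\[
d'-u=\alpha_1+G-(d+h)\ge\alpha_1+pqK\ge\alpha_1/p.
\]
Finally, $d+\alpha_1=(d+h)+(s-u)-G<C+B-G\le D_2$, by $B\le\Lambda+p^2N+2pq\nu$.
\end{IEEEproof}

\subsection{The Scheme}
We work with blocks of $n$ slots. Let $\tau=(\alpha+\beta)/p^2\le\kappa$. A block has two parts. Slot $i$ has load $\tau_i=\lfloor\tau\rfloor$ in the first part and $\tau_i=\lceil\tau\rceil$ in the second, and the average load is $\tau$. Assume for now that, in each part, the four states have exactly their nominal frequencies, and that they occur in the same order in all blocks.

From here on, a subspace such as $\cK_k$ means the direct sum over the slots of a block. Dimensions and symbol counts are divided by $n$, which is chosen so that all counts are integers.

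Choose $e_k^1,\dots,e_k^\kappa\in\ker\bH_{\bar kk}$, independently of $\bH_{11}$ and $\bH_{22}$, so that the vectors $\bH_{R1}e_1^r=\bH_{R2}e_2^r$ form a basis of $\cP_1\cap\cP_2$ in a collision slot. The symbols introduced in block $b$ are sent in three steps. Each generic vector below is chosen independently of the others.

\textbf{Step 1 (block $b$).} If transmitter $k$ is active in slot $i$, it sends its next $\tau_i$ symbols along $e_k^1,\dots,e_k^{\tau_i}$. This uses $(\alpha+\beta)/p$ of its symbols, of which $\alpha+\beta$ collide with a symbol of the other user. After the block, feedback tells both transmitters which ones collided, and classes are assigned by a fixed rule:
\begin{itemize}
\item Of the colliding pairs, $\alpha$ are paired and $\beta$ are split. Each collision slot contains $\lfloor\alpha/p^2\rfloor$ or $\lceil\alpha/p^2\rceil$ pairs of the first kind.
\item Up to $\delta-\beta$ of the symbols that did not collide are relayed. The others are common.
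\item If this yields fewer than $\delta-\beta$ relayed symbols, the shortfall is known in advance. That many further symbols are declared relayed, and are sent during block $b$ along generic vectors of $\cK_k\cap\cX_k$.
\item Of the symbols not yet used, $u$ are hidden and the rest are common.
\end{itemize}
Lemma~\ref{lem:par} and $\pi\le d'$ ensure that there are enough symbols.

\textbf{Step 2 (block $b+1$).} For each split pair $(a_1,a_2)$, take a generic $(x_1,0,x_R)\in\cK_1$ with $\bH_{1R}x_R=0$. Transmitter~1 sends $x_1a_1$ and the relay sends $x_R(a_1+a_2)$.

\textbf{Step 3 (block $b+2$).} Each hidden, relayed or common symbol of user $k$ is sent along a generic vector of $\cU_k$, $\cK_k$ or $\cX_k$, respectively. For paired symbols $(a_1,a_2)$, take generic $x_k\in\cA_k$. Choose $r_k\in\ker\bH_{kR}$ with $\bH_{\bar kk}x_k+\bH_{\bar kR}r_k=0$, and with $r_k=0$ when $S_k=0$. Transmitter $k$ sends $x_ka_k$ and the relay sends $(r_1+r_2)(a_1+a_2)$.

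In every slot, the constraints on a vector used by transmitter $k$ depend on $S_k$ alone. So no transmitter needs the current state of the other.

Let $z$ denote a delay of one block. The three steps give each symbol a \emph{signature} $x(z)\in\cX[z]$. The signature of a private symbol of user $k$ has all its coefficients in $\cK_k$. The two symbols of a pair have the same $x_R(z)$ and the same $\sY_Rx(z)$.

\textbf{The relay.} We now say what the relay uses in place of the true symbols. Its variables are the relayed symbols that are not split, the sum of each paired or split pair, and the delayed symbol $za_1$ of each split pair. There are $\rho=2\delta+\alpha$ variables. Suppose that only private symbols were sent, and let $v$ be the vector of these variables. The relay would hear $\bQ_0(z)v$ and should send $\bR_0(z)v$, where $\bQ_0$ and $\bR_0$ are polynomial matrices with $\bR_0(0)=0$.

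The columns of $\bQ_0(0)$ are independent, for the following reasons.
\begin{itemize}
\item The $\alpha+\beta$ sums lie along distinct basis vectors of $\cP_1\cap\cP_2$.
\item The $\delta-\beta$ other relayed symbols of user $k$ are independent in $\cP_k/(\cP_1\cap\cP_2)$, which has dimension $\Delta\ge\delta-\beta$. Those sent without collision lie along distinct basis vectors, and the rest are generic.
\item In a slot with state $(1,0)$, the vector $x_1$ of Step~2 ranges over $m+\ell$ dimensions, and the kernel of $\bH_{R1}$ there is $\cA_1$. Its image has dimension $c+g$ and contains $\cP_1$. So the $\beta\le pqg$ delayed symbols are independent modulo $\cP_1+\cP_2$.
\end{itemize}

Now append $\Lambda-\rho$ \emph{residual} variables. Each has a generic column of $\sY_R(\cX)$ appended to $\bQ_0$, and $z$ times a generic column of $\cX_R$ appended to $\bR_0$. Call the results $\bQ$ and $\bR$. The relay projects its actual observation onto $\sY_R(\cX)$, obtaining $y_R$. It solves $\bQ(z)v=y_R$ and sends $\bR(z)v$. This is strictly causal, because $\bQ(0)$ is invertible and $\bR(0)=0$.

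\subsection{Decoding}
We consider receiver~1 and ignore the noise. The argument applies equally to receiver~2, since Step~2 enters only through fixed offsets. For $x\in\cX$, let
\[
\Phi(x)=(\bH_{11}x_1+\bH_{12}x_2,\ \sY_Rx),\qquad \Psi(x)=(\sY_1x,\ 0).
\]
The receiver has two sets of linear equations: its observations, and the identity $y_R-\bQ v=0$. The unknowns are the symbols and $v$. A symbol with signature $x$ has column $\Phi(x)$. Up to a recombination within each split pair, which is invertible for $z\ne0$, the corresponding relay variable has column $\Psi(x)-\Phi(x)$.

Since $\Psi$ vanishes on $\cK_2$, the private symbols of user~2 disappear once we subtract their contribution from $v$. Let $\mathbf T(z)$ be the matrix of the remaining unknowns. We show that it has full column rank for generic $z$ and generic vectors.

After column operations, $\mathbf T$ consists of:
\begin{itemize}
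\item $\pi$ columns $\Psi(x)$, for the private symbols of user~1;
\item $\rho$ columns $\Phi(x)$, for the relayed symbols of both users and the paired symbols of user~1;
\item $d_k-\pi$ generic columns of $\Phi(\cX_k)$, for $k=1,2$;
\item $\Lambda-\rho$ generic columns of $\mathcal R=\sY_1(\cX_R)\times\sY_R(\cX)$.
\end{itemize}
Let $\cW$ be the span of the first two groups. Thanks to Step~3, a hidden or relayed signature of user $k$ is a generic vector of $\cU_k$ or $\cK_k$. For a paired signature $x$ of user~1, $\sY_1x$ is a fixed vector $\bH_{11}e_1^r$ in one collision slot plus a generic vector of $\sY_1(\cA_1+\cA_2)$. Let $\mathcal F$ be the span of $\sY_1(\cA_1+\cA_2)$ and these fixed vectors.

In a collision slot with $t$ paired symbols, the genericity of $\bH_{11}$ shows that $\mathcal F$ has dimension at least $\min(w+t,N)$. Likewise $\mathcal F+\sY_1(\cN_j)$ has dimension at least $\min(\nu+t,N)$ for $j=1,2$. Both expressions are affine in $t$ between consecutive integers. Averaging, and adding the states $(1,0)$ and $(0,1)$ from Table~\ref{tab}, we get for $h>0$
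\begin{equation}\label{eq:F}
\dim\mathcal F\ge\min(pw+\alpha,\ E),\qquad pK+\dim(\mathcal F+\sY_1(\cN_j))\ge\min(D_1+\alpha,\ D_2).
\end{equation}

We use two facts about generic ranks, Lemmas~\ref{lem:rado} and~\ref{lem:pencil} of Appendix~\ref{app:rank}. By Lemma~\ref{lem:rado}, it suffices to check each subset of the last three groups. The subspaces of the chosen groups, together with $\cW$, must span at least $\pi+\rho$ dimensions plus the number of columns in those groups.

\textbf{Case 1: no group.} We need $\dim\cW=\pi+\rho$. The second components of the $\rho$ columns $\Phi(x)$ are independent because $\bQ(z)$ is invertible. The $\pi$ columns $\Psi(x)$ come from the nested spaces $\sY_1(\cU_1)\subset\mathcal F\subset\sY_1(\cK_1)$. By \eqref{eq:h}, \eqref{eq:F} and Lemma~\ref{lem:par}, their dimensions are at least $u$, $u+\alpha$ and $\pi$. So these columns are independent, by Lemma~\ref{lem:rado}.

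\textbf{Case 2: subsets containing the residual group.} With no common group, with that of user $k$, or with both, the span has dimension at least $\Lambda+\pi$, $\Lambda+D_0$ or $\Lambda+A$. The required values are $\Lambda+\pi$, $\Lambda+d_k$ and $\Lambda+s-\pi$. They are met by \eqref{eq:1} and \eqref{eq:basic}.

\textbf{Case 3: both common groups.} The span contains $\Phi(\cX_1+\cX_2)$, of dimension $B$, and $\delta$ generic vectors of $\Psi(\cK_1)$. So its dimension is at least $\min(B+\delta,G)$. The required value is $s-\pi+\rho=s-u+\delta$. It is met by \eqref{eq:basic} and the definition of $\delta$.

\textbf{Case 4: only the common group of user $j$.} It suffices to show that $\dim(\cW+\Phi(\cX_j))\ge d+\rho$. If $h=0$, this is $D_1\ge d$. So let $h>0$.

Let $\cW_0$ be spanned by $\Phi(\cX_j)$ and the columns $\Psi(x)$ of the paired symbols. Lemma~\ref{lem:rado}, \eqref{eq:F} and Lemma~\ref{lem:par} give
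\begin{equation}\label{eq:i}
\dim\cW_0\ge\min(D_1+\alpha,D_2)>d+\alpha.
\end{equation}
The relayed symbols add $\delta$ pairs of columns $F_1\xi,F_2\xi$, with $\xi$ generic in a space $V$:
\begin{itemize}
\item for $j=1$, $V=\cK_2\times\cK_1$, $F_1(x',x)=\Phi(x')$ and $F_2(x',x)=\Psi(x)$;
\item for $j=2$, $V=\cK_1$, $F_1=\Phi$ and $F_2=\Psi$.
\end{itemize}
Write $F_\theta=\theta_1F_1+\theta_2F_2$. We apply Lemma~\ref{lem:pencil} modulo $\cW_0$. Its loss of one dimension is absorbed by strict inequalities. Given \eqref{eq:i}, it remains to prove
\begin{align}
\dim(\cW_0+F_\theta V)&>d+h\quad\text{for all }\theta\ne0,\label{eq:ii}\\
\dim(\cW_0+F_1V+F_2V)&>d+h+\delta.\label{eq:iii}
\end{align}

\emph{Proof of \eqref{eq:ii}.} If $\theta_1=0$, the dimension is at least $pK+\dim\sY_1(\cK_1+\cN_j)\ge C>d+h$.

Let $\theta_1\ne0$, and consider the slots in which only transmitter $\bar j$ is active. The second component in these slots vanishes on $\cW_0$. By \eqref{eq:id}, it has rank $pqK$ on $F_\theta V$. If $\delta\le pqK$, then \eqref{eq:ii} follows from \eqref{eq:i}.

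Now let $\delta>pqK$. Then $\nu<N$, since $\nu=N$ would give $c=\kappa=K$ and $g=0$, and hence $\delta\le pqK$. We claim that $F_\theta$ has rank at least $c+\lambda$ in each of these slots.

For $j=1$, the image contains $\Phi(\cK_2)$, which has dimension $m+\lambda-w=c+\lambda$.

For $j=2$, put $t=\nu+\lambda-N$, so that $0\le t<N$. The space $\bH_{21}\cN_1\cap\im\bH_{2R}$ has dimension at least $t$. Lift $t$ independent vectors of it to vectors $(x_1^i,0,x_R^i)\in\cK_1$ with $\bH_{R1}x_1^i=0$. The $x_1^i$ are independent, and so are the $x_R^i$. On these vectors, $F_\theta$ has zero second component, and its first component is
\[
(\theta_1+\theta_2)\bH_{11}x_1^i+\theta_2\bH_{1R}x_R^i.
\]
The matrices $[\bH_{11}x_1^i]$ and $[\bH_{1R}x_R^i]$ are independent generic $N\times t$ matrices. Rank-deficient matrices of this size have codimension $N-t+1\ge2$, so every nontrivial combination of the two has rank $t$. The rank of $F_\theta$ is therefore at least $K+t=c+\lambda$, as claimed.

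Since $\Phi(\cX_j)$ vanishes in these slots, the left side of \eqref{eq:ii} is at least
\[
D_1+pq(c+\lambda)=qD_1+pD_0+pc>d+h.
\]

\emph{Proof of \eqref{eq:iii}.} We count $\Phi(\cX_j)+F_1V+F_2V$ state by state. It has dimension $N+K_2$ in state $(1,1)$ and $\ell$ in state $(0,0)$.

For $j=1$, it has dimension $N+K$ in state $(1,0)$. In state $(0,1)$ it has dimension $c+\lambda+g$, because $\Phi(\cK_2)$ meets $\Psi(\cK_1)$ in $\Psi(\cA_2)$. For $j=2$, these two dimensions are $K+\mu$ and $K+\nu+g=N+c+g$.

As $\mu\ge\lambda$, in both cases the total is at least
\[
p^2(N+K_2)+pq(N+K+c+\lambda+g)+q^2\ell.
\]
On the other hand,
\begin{align*}
d+h+\delta&=pd+q(d+h)+ph+\delta<pD_0+qC+p^2c+\Delta+pqg\\
&=p^2(N+2c-\kappa)+pq(N+K+c+\lambda+g)+q^2\ell.
\end{align*}
Since $2c-\kappa=\min(2c,L)\le K_2$, this proves \eqref{eq:iii}. Hence $\mathbf T(z)$ has full column rank.

\subsection{Random States and Noise}\label{sec:finish}
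Run the scheme for $n'$ blocks. Some maximal minor of $\mathbf T(z)$ is nonzero, and vanishes to a finite order $e$ at $z=0$. By Cramer's rule, any kernel vector of the truncated system is zero in the first $n'-e$ blocks. So this kernel has dimension at most a constant $\gamma$ that does not depend on $n'$.

Next we let the order of the states vary from block to block. Make the generic vectors independent across blocks, and let the rule of Step~1 refer only to the position of a slot among the slots of the same state and part. For any fixed ordering, permuting the slots shows that the scheme above is a specialization of this one. Both the invertibility of each block's matrix $\bQ(0)$ and the bound $\gamma$ on the kernels are Zariski-open conditions. There are finitely many orderings, so one choice of vectors works for all of them.

To obtain exact frequencies, all nodes discard a slot whose state has already filled its quota in the current part. The transmitters learn this from the feedback, and repeat the slot. By the law of large numbers, the fraction of discarded slots is arbitrarily small, with high probability, when $n$ and $n'$ are large. If $p$ is irrational, we use the quotas of a nearby rational value, for which \eqref{eq:1}--\eqref{eq:5} still hold strictly. The loss is again arbitrarily small. We stop at a fixed deadline, and declare an erasure if the $n'$ blocks are not complete.

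Finally, use independent Gaussian symbols whose variance is a small constant times $P$. All operations come from a finite set of linear maps. So the power constraints hold for large $P$, and the effective noise is Gaussian with covariance independent of $P$. Let $\mathbf G_1,\mathbf G_2$ be the resulting matrices from the two users' symbols to receiver~1. The kernel bound gives
\[
\rank[\mathbf G_1\ \mathbf G_2]-\rank\mathbf G_2\ge nn'd_1-\gamma.
\]
The mutual information between user~1's symbols and receiver~1's output, given the states, is thus at least $(nn'd_1-\gamma)\log P-O(1)$. The same holds for user~2. Point-to-point coding over many independent runs now achieves DoF arbitrarily close to $(d_1,d_2)$. \hfill$\blacksquare$

\begin{remark}[Relation to Cooperative Interference Nulling]
For $(M,N,L)=(4,1,2)$, $p=\frac13$ and $(d_1,d_2)\to(1,1)$, we get $u=\frac13$, $\alpha=\frac29$, $\delta=\frac49$ and no common symbols. These are the rates of the direct, Type~1 and Type~2 symbols of~\cite{KWS}. In general, pairing lets two private symbols share one dimension at the relay. This frees a residual dimension, which can be broadcast without exposing any private symbol.
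\end{remark}

\section{Proof of Theorem~\ref{thm:outer}}\label{sec:outer}

Fix a reliable sequence of codes in the non-causal model, and let $s=d_1+d_2$. Write $x_t=(S_{1t}X_{1t},S_{2t}X_{2t},X_{Rt})$. Let $\lfloor\cdot\rfloor$ round down all real and imaginary parts. Constants in $O(n)$ do not depend on $P$ or on the code.

The relay may react to details of $Y_R$ below the noise level, so we condition on them. Put $U=Y_R^n-\lfloor Y_R^n\rfloor$ and $\Gamma=(S^n,U)$. The variable $U$ lies in a unit cube. Given the messages and the states, its coordinates are independent and have uniformly bounded densities. Hence
\begin{equation}\label{eq:U}
I(W_1,W_2;U\mid S^n)=O(n).
\end{equation}
Given $\Gamma$, the signal $X_{Rt}$ is a function of $\lfloor Y_R^{t-1}\rfloor$.

For a family $\cV$ of subspaces of $\cX$, fix in each state a linear map with kernel $\cV$. Let $[x]_\cV$ be the sequence of rounded images of $x_1,\dots,x_n$. We use the following facts, with all entropies conditioned on $\Gamma$.
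\begin{enumerate}
\item[(a)] Up to entropy $O(n)$, $[x]_\cV$ determines $[x]_{\cV'}$ when $\cV\subset\cV'$, and the pair $([x]_\cV,[x]_{\cV'})$ determines $[x]_{\cV\cap\cV'}$. This holds because rounding errors are bounded.
\item[(b)] If $\cV\subset\cV'$, then $H([x]_\cV\mid[x]_{\cV'})\le n(\dim\cV'-\dim\cV)\log P+O(n)$. This follows from the power constraint and Jensen's inequality, applied in each state.
\item[(c)] Up to entropy $O(n)$, $[x]_{\ker\sY_R}$ determines $\lfloor Y_R^n\rfloor$, and hence $X_R^n$. In particular, the messages determine every $[x]_\cV$ up to $O(n)$.
\item[(d)] $H(W_k\mid[x]_{\ker\sY_k})\le n\epsilon_n+O(n)$, with $\epsilon_n\to0$. Indeed, $Y_k^n$ differs from a function of $([x]_{\ker\sY_k},S^n)$ by a bounded term plus $Z_k^n$, and $Z_k^n$ is independent of the messages, states and inputs. So $I(W_k;Y_k^n\mid[x]_{\ker\sY_k},S^n)=O(n)$, and Fano's inequality applies.
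\end{enumerate}
Define
\[
\varphi(\cV)=\frac{H(W_1,W_2\mid[x]_\cV,\Gamma)}{n\log P}.
\]
All relations below hold up to terms that vanish as $n\to\infty$ and then $P\to\infty$. The function $\varphi$ is nonnegative and increasing. By \eqref{eq:U}, $\varphi(\cX)=s$ and $\varphi(\cX_k+\cX_R)\ge d_k$.

\begin{lemma}
For all families $\cV,\cV'$ and for $k=1,2$,
\begin{align}
\varphi(\cV+\cV')&\ge\varphi(\cV)+\varphi(\cV')-\varphi(\cV\cap\cV'),\label{eq:P1}\\
\varphi(\cV)&\le\varphi(\cV\cap\cK_{\bar k})+\dim\sY_k(\cV),\label{eq:P2}\\
\varphi(\cV)&\le\varphi(\cV\cap\cN)+\dim\sY_R(\cV),\label{eq:P3}\\
\varphi(\cV)&\le\dim\big(\cV\cap(\cX_1+\cX_2)\big).\label{eq:P4}
\end{align}
\end{lemma}
\begin{IEEEproof}
By (c), $\varphi(\cV)=s-H([x]_\cV\mid\Gamma)/(n\log P)$. So \eqref{eq:P1} follows from (a) and the submodularity of entropy.

For \eqref{eq:P2}, reveal $[x]_{\ker\sY_k}$ in addition to $[x]_\cV$. By (b), this costs at most $\dim\sY_k(\cV)$. By (d), it determines $W_k$ and hence the input of transmitter $k$. The kernel of $\sY_k$ within $\cX_{\bar k}+\cX_R$ is $\cK_{\bar k}$, which gives \eqref{eq:P2}. The same argument with $\sY_R$ and (c) gives \eqref{eq:P3}.

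For \eqref{eq:P4}, reveal $(\lfloor x_t\rfloor,\lfloor Y_{Rt}\rfloor)$ in the order of time. When slot $t$ is reached, $X_{Rt}$ is already known. So, given $[x]_\cV$, only the directions in $\cV\cap(\cX_1+\cX_2)$ remain, and the total cost is bounded as in (b). The revealed sequence determines both messages by (d).
\end{IEEEproof}

Let $\pi_k=\varphi(\cK_k)$. By \eqref{eq:P4}, $\varphi(\cX_R)=0$, $\varphi(\cU_k)\le pw$ and $\pi_k\le pm$. Applying \eqref{eq:P2} and \eqref{eq:P3} to $\cX$, and \eqref{eq:P3} to $\cX_1+\cX_R$, gives
\begin{equation}\label{eq:start}
s\le\pi_1+A,\qquad \varphi(\cN)\ge s-\Lambda,\qquad \varphi(\cN_1)\ge d_1-pK.
\end{equation}
If $\cV\subset\cX_1+\cX_R$, then $\cV\cap\cK_2\subset\cX_R$, and \eqref{eq:P2} becomes
\begin{equation}\label{eq:single}
\varphi(\cV)\le\dim\sY_1(\cV).
\end{equation}

\textbf{Bounds \eqref{eq:1} and \eqref{eq:2}.} Applied to $\cX_1+\cX_R$, $\cN_1$ and $\cK_1$, \eqref{eq:single} gives $d_1\le D_0$, $d_1-pK\le p\nu$ and $\pi_1\le p\mu+q\ell$. With \eqref{eq:start} and $\pi_1\le pm$, this proves both bounds.

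\textbf{Bound \eqref{eq:3}.} By \eqref{eq:start} and \eqref{eq:P2},
\[
s-\Lambda\le\varphi(\cN)\le\varphi(\cU_2)+\dim\sY_1(\cN)\le pw+B-\Lambda.
\]

\textbf{Bound \eqref{eq:4}.} Since $\cK_1\cap\cN_1=\cU_1$, \eqref{eq:P1} and \eqref{eq:single} give
\[
\pi_1+(d_1-pK)-pw\le\varphi(\cK_1+\cN_1)\le C-pK.
\]
Now add $s\le\pi_1+A$. The bound on $d_1+2d_2$ is symmetric.

\textbf{Bound \eqref{eq:5}.} Let $\cV=\cN+\cK_1+\cK_2$. By \eqref{eq:P2},
\begin{equation}\label{eq:up}
\varphi(\cV)\le\pi_2+\dim\sY_1(\cK_1+\cN)\le\pi_2+G-\Lambda.
\end{equation}
We bound $\varphi(\cV)$ from below in two ways.

First, add $\cK_2$ and then $\cK_1$ to $\cN$. By \eqref{eq:P1},
\[
\varphi(\cV)\ge\varphi(\cN)+\pi_1+\pi_2-\varphi(\cU_2)-\varphi\big(\cK_1\cap(\cN+\cK_2)\big).
\]
A vector of $\cK_1\cap(\cN+\cK_2)$ with $x_R=0$ lies in $\cK_1\cap\cX_1$, and its image under $\sY_R$ lies in $\cP_1\cap\cP_2$. So the last term is at most $pw+p^2\kappa$, by \eqref{eq:P4}.

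Second, $\cK_1\cap\cK_2\subset\cX_R$ gives $\varphi(\cK_1+\cK_2)\ge\pi_1+\pi_2$. With $\mathcal Z=\cN\cap(\cK_1+\cK_2)$, we get
\[
\varphi(\cV)\ge\varphi(\cN)+\pi_1+\pi_2-\varphi(\mathcal Z).
\]
The space $\mathcal Z$ equals $\cA_1$ in state $(1,0)$, $\cA_2$ in state $(0,1)$, and $0$ in state $(0,0)$. Hence $\dim\sY_1(\mathcal Z)\le E$, and $\varphi(\mathcal Z)\le pw+E$ by \eqref{eq:P2}.

Comparing both lower bounds with \eqref{eq:up}, and using $\varphi(\cN)\ge s-\Lambda$, we obtain
\[
s+\pi_1\le G+pw+\min(pw+p^2\kappa,E).
\]
Adding $s\le\pi_1+A$ proves \eqref{eq:5}. \hfill$\blacksquare$

\section{Discussion}

\textit{On State Information:} Two stronger models are proposed in~\cite{KWS}. In one, each transmitter knows both current states. In the other, it knows its own future states. Both lie between our causal and non-causal models. By Theorems~\ref{thm:outer} and~\ref{thm:inner}, all four have the same DoF region.

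\textit{Model Assumptions:} The channel matrices are only required to have full rank in~\cite{KWS}, but that does not determine the region. If the two receivers have identical channel matrices, for instance, no signal can reach one of them and vanish at the other. Some genericity is therefore needed, both here and for the zero-forcing schemes of~\cite{KWS}.

\textit{Future Works:} Our scheme gives both users the same number of private symbols, which relies on the symmetry of the model. Unequal antenna numbers, unequal traffic levels and more than two users are not covered. We also do not know whether the whole region can be achieved without state feedback.

\section{Conclusion}
We characterized the DoF region of the two-user bursty MIMO Gaussian IC with an in-band relay. Three inequalities beyond the known bound are needed, and a linear scheme with delayed state feedback meets all of them. The region yields an exact condition for interference-free communication, and shows that earlier knowledge of the traffic brings no DoF gain.

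\appendices
\section{Proof of Corollary~\ref{cor}}\label{app:cor}
By \cite[Corollary~1]{KWS}, an interference-free configuration satisfies $\cC_1$, $\cC_2$ or $\cC_3$. By \cite[Theorem~3]{KWS}, $\cC_1$ and $\cC_2$ are sufficient. So assume $\cC_3$, that is, $M\ge2N$ and $3L\le N$. Replacing $M$ by $\min(M,2N+L)$ does not affect $\cC_3^*$.

We then have $c=\kappa=K=K_2=\lambda=L$, $\mu=\nu=N$, $\ell=0$ and $w=M-N-L\ge N-L$. Consequently,
\begin{gather*}
A=(1-q^2)N+q^2L,\qquad B=G=(1-q^2)(N+L),\\
C+pw=pM,\qquad E=p^2N+pqw\le pw+p^2L.
\end{gather*}
The single-user DoF is $d^*=pN+\min(p,q)L$. The slacks of \eqref{eq:2}--\eqref{eq:5} at $(d^*,d^*)$ are as follows.
\[
\begin{array}{l|ccc}
\text{slack} & p=0 & p=1/2 & p=1\\ \hline
A+pN-2d^* & L & (N-3L)/4 & 0\\
B+pw-2d^* & 0 & (2w-N-L)/4 & M-2N\\
A+pM-3d^* & L & (2M-3N-5L)/4 & M-2N\\
A+B+pw+E-4d^* & L & (3w-N-4L)/4 & M-2N
\end{array}
\]
The third row shows that $2M\ge3N+5L$ is necessary. Conversely, this inequality is the same as $2w\ge N+3L$, and it makes every entry nonnegative. On each of $[0,\frac12]$ and $[\frac12,1]$, the slacks are quadratics in $p$ with leading coefficients $L-N$, $-N-L$, $L-N$ and $-N-w$. They are concave, and so nonnegative throughout. Theorem~\ref{thm:inner} completes the proof.

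\section{Generic Ranks}\label{app:rank}
Both lemmas use a standard observation. If $T$ has maximal rank among the matrices $T+tT'$, $t\in\mathbb C$, then
\begin{equation}\label{eq:tan}
T'\ker T\subset\im T.
\end{equation}
Otherwise the rank would increase for small $t\ne0$. Dimensions are not normalized in this appendix. The first lemma is a form of Rado's theorem~\cite{Rado,Lovasz}.

\begin{lemma}\label{lem:rado}
Let the columns of a matrix $T$ be divided into groups. Suppose that each of the $n_j$ columns of group $j$ is a fixed vector plus an independent generic vector of a subspace $V_j$. Let $\bar V_j$ be spanned by $V_j$ and these fixed vectors. Then
\[
\rank T=\min_I\Big\{\dim\sum_{j\in I}\bar V_j+\sum_{j\notin I}n_j\Big\}.
\]
\end{lemma}
\begin{IEEEproof}
The upper bound is clear. Let $I$ be the set of groups on which some kernel vector of $T$ is nonzero, and let $T_I$ be the submatrix of these groups. Then $\rank T=\rank T_I+\sum_{j\notin I}n_j$. For $j\in I$, perturb a column of group $j$ on which a kernel vector is nonzero. Applied to $T_I$, \eqref{eq:tan} gives $V_j\subset\im T_I$. Hence $\im T_I=\sum_{j\in I}\bar V_j$.
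\end{IEEEproof}

\begin{lemma}\label{lem:pencil}
Let $F_1,F_2$ be linear maps from $V$ to a common space, and let $F_\theta=\theta_1F_1+\theta_2F_2$. For a generic linear map $X:\mathbb C^r\to V$,
\[
\rank[F_1X\ \ F_2X]\ge\min\Big\{2r,\ r+\min_{\theta\ne0}\rank F_\theta,\ \dim(F_1V+F_2V)\Big\}-1.
\]
\end{lemma}
\begin{IEEEproof}
For fixed $\theta$, the maps $X$ with $\rank F_\theta X\le\min(r,\rank F_\theta)-2$ form a set of codimension at least four. Since $\theta$ ranges over a projective line, a generic $X$ avoids all these sets.

Let $T=[F_1X\ \ F_2X]$. We may assume that $\ker T\ne0$. For $(\sigma_1,\sigma_2)\in\ker T$, \eqref{eq:tan} gives $F_1X'\sigma_1+F_2X'\sigma_2\in\im T$ for all $X'$. If $\sigma_1$ and $\sigma_2$ are independent for some kernel vector, then $\im T=F_1V+F_2V$.

Otherwise, every nonzero kernel vector has the form $(\theta_1\sigma,\theta_2\sigma)$, and $F_\theta V\subset\im T$ for its $\theta$. If two non-proportional $\theta$ occur, then again $\im T=F_1V+F_2V$. If only one occurs, then $\ker T\cong\ker F_\theta X$. In that case $\rank T=r+\rank F_\theta X\ge r+\min(r,\rank F_\theta)-1$.
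\end{IEEEproof}

\end{document}
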